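# Polynomial approximation of long memory Gaussian processes by finite state space hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov chain that rarely changes state can imitate the correlations of a long memory process. We ask how many states are needed to imitate its whole distribution. For fractional Gaussian noise and Gaussian ARFIMA processes with memory parameter $0<|d|<1/2$, we prove that the least number of hidden states achieving Kullback-Leibler rate $\varepsilon$ lies between $\varepsilon^{-|d|/2+o(1)}$ and $\varepsilon^{-C}$. Discretizing the known Markovian approximations takes superpolynomially many states. We also show that $n$ observations separate such a process from all hidden Markov models with $n^c$ states, but not from those with $n^C$ states, and that penalized maximum likelihood selects polynomially many states.

## 1 Introduction

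Let $(Y_t)_{t\in\mathbb Z}$ be a stationary Gaussian process whose spectral density behaves like $|\lambda|^{-2d}$ at the origin. It has *long memory* when $d>0$ and is *antipersistent* when $d<0$. The standard examples are fractional Gaussian noise (Mandelbrot and Van Ness, 1968) and ARFIMA processes (Hosking, 1981).

Regime switching is a competing description of persistence: the distribution of $Y_t$ depends on the state of an unobserved finite Markov chain (Hamilton, 1989). No such model has exactly the distribution of $(Y_t)_t$. Our aim is to determine how fast its number of states must grow for the error to vanish.

Whether the two descriptions can be told apart is an old question in hydrology (Klemeš, 1974) and in econometrics. Rydén et al. (1998) found that small hidden Markov models (HMMs) miss the slow decay of correlations in absolute returns. Diebold and Inoue (2001) showed that rare switches are nevertheless easily mistaken for long memory. Models with one two-state chain per time scale reproduce power law correlations over long ranges (Andersen and Nielsen, 1998; Calvet and Fisher, 2004), and aggregates of many switching processes converge to fractional Brownian motion (Davidson and Sibbertsen, 2005). These results concern moments or scaling limits. They do not bound the distance between the distributions of a sample.

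Approximation of a distribution by HMMs has been studied by Finesso et al. (2010) for finite alphabets, by Kontoyiannis and Meyn (2017) for diffusions and by Janssens and McCrary (2023) for Markov processes with continuous values. For fractional processes, the closest quantitative results use a continuous state. Following Carmona and Coutin (1998), one replaces the power law kernel by a sum of exponentials. Bayer and Breneis (2023) reach error $\varepsilon$ with $O(\log^2(1/\varepsilon))$ real factors, and Song (2026) proves that this order is optimal for linear prediction. Rounding each factor to polynomial precision gives $\exp(O(\log^3(1/\varepsilon)))$ states, and even two values per factor would give a superpolynomial number. To our knowledge, whether polynomially many states suffice was open for every $d\neq0$.

We prove that they do. Write $K^*(\varepsilon)$ for the least number of states of an HMM whose Kullback-Leibler rate from the process is at most $\varepsilon$. Our main result (Corollary 4) reads
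$$
\varepsilon^{-|d|/2+o(1)}\le K^*(\varepsilon)\le\varepsilon^{-C}.
$$
The upper bound is reached by a switching mean observed in Gaussian white noise. The lower bound allows arbitrary emission distributions, time dependent transitions and autoregressive terms. We do not identify the exact exponent.

The construction generates the process through a network with $O(\log(1/\varepsilon))$ time scales. A small part of the variance at each scale is used to put independent noise on the wires of the network. A noisy wire can be simulated *exactly* by a discrete message, which is usually short. The hidden state at time $t$ is the list of messages passing between the two sides of $t$. It costs a bounded number of bits per scale on average, whatever the accuracy.

Section 2 contains the definitions and assumptions, Section 3 the results and Section 4 some remaining questions. The construction is carried out in Section 5. The appendices treat stationary approximations (Appendix A), the lower bound (Appendix B) and the statistical consequences (Appendix C).

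## 2 Notations and assumptions

Throughout the paper:

- $[K]=\{1,\dots,K\}$, $Y_a^b=(Y_a,\dots,Y_b)$ and $(\Delta U)_t=U_t-U_{t-1}$;
- $\langle g\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}g(\lambda)d\lambda$ and $\hat u(\lambda)=\sum_tu_te^{-it\lambda}$;
- $D_n(\lambda)=\sum_{t=1}^ne^{-it\lambda}$, so that $|D_n(\lambda)|\le\min(n,\pi/|\lambda|)$ on $[-\pi,\pi]$;
- $KL$ is the Kullback-Leibler divergence, $TV$ the total variation distance and $I(\cdot\,;\cdot\mid\cdot)$ the conditional mutual information;
- $c$ and $C$ are positive constants that may change from line to line. They depend only on the process and on the fixed parameters of the statement at hand.

### 2.1 Hidden Markov models

An *HMM with $K$ states* consists of a homogeneous Markov chain $(X_t)_{t\ge0}$ on $[K]$ and of real observations $(Y_t)_{t\ge1}$. Given the chain, the observations are independent and $Y_t$ has a distribution determined by $X_t$. We call it a *mean-switching model* when the chain is stationary and
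$$
Y_t=\mu(X_t)+\sigma Z_t
$$
with independent standard Gaussian variables $Z_t$.

The lower bound holds for a larger class. A *switching model with $K$ states and order $p$* is any process $(X_t,Y_t)_{t\ge1}$ with $X_t\in[K]$ such that, for every $t\ge\max(p,1)$, the families $(X_s,Y_s)_{s\le t}$ and $(X_s,Y_s)_{s>t}$ are independent given $(X_t,Y_{t-p+1}^t)$. HMMs have order $0$, and Markov-switching autoregressions have finite order.

### 2.2 Assumptions on the Gaussian process

Let $\mathbb P^*$ be the distribution of a centered stationary Gaussian process with spectral density $f$, normalized by $\mathrm{Cov}(Y_0,Y_t)=\langle e^{it\lambda}f\rangle$. Write $\mathbb P_n^*$ for the distribution of $Y_1^n$ and $T_n$ for its covariance matrix.

**[A⋆power]** There exists $d$ with $0<|d|<1/2$ such that $c|\lambda|^{-2d}\le f(\lambda)\le C|\lambda|^{-2d}$ for $0<|\lambda|\le\pi$.

**[A⋆smooth]** The periodic function $f$ is smooth outside $2\pi\mathbb Z$, and for every $m\ge1$ there exists $C_m$ such that $|f^{(m)}(\lambda)|\le C_m|\lambda|^{-2d-m}$ for $0<|\lambda|\le\pi$.

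**[A⋆limit]** $|\lambda|^{2d}f(\lambda)$ has a limit at $0$.

The last assumption is only used in Section 3.2. We set $\kappa=1/2-|d|$.

All three assumptions hold for ARFIMA processes, whose density is $|1-e^{i\lambda}|^{-2d}$ times a smooth positive function. They also hold for fractional Gaussian noise with Hurst index $H=d+1/2$, whose density is proportional to $|1-e^{i\lambda}|^2\sum_k|\lambda+2\pi k|^{-1-2H}$.

### 2.3 The Kullback-Leibler rate

For a model $\mathbb P$, let $\mathbb P_n$ be the distribution of its first $n$ observations and let
$$
\mathbf D(\mathbb P)=\limsup_{n\to\infty}\frac1nKL(\mathbb P_n^*\|\mathbb P_n).
$$
This is the expected loss of log-likelihood per observation incurred by using $\mathbb P$ in place of $\mathbb P^*$.

## 3 Main results

### 3.1 Number of hidden states

All our upper bounds come from the following strong approximation.

**Theorem 1.** *Assume [A⋆power] and [A⋆smooth]. For every $A>0$ there exists $C$ such that the following holds for all $n\ge2$. One can construct, on the same probability space, $Y_1^n\sim\mathbb P_n^*$ and a time inhomogeneous Markov chain $X_1^n$ with at most $n^C$ states such that, for a function $\mu$ bounded by $n^C$,*
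$$
\mathbb E\sum_{t=1}^n\big(Y_t-\mu(X_t)\big)^2\le n^{-A}.
$$

This theorem is proved in Section 5. The chain can be made stationary, with positive transition probabilities.

**Theorem 2.** *Assume [A⋆power] and [A⋆smooth]. For every integer $N\ge2$ there exists a mean-switching model $\mathbb P^{(N)}$ with at most $N^C$ states such that for all $n\ge1$,*
$$
KL(\mathbb P_n^*\|\mathbb P_n^{(N)})\le C(n+N)N^{-\kappa/2}
\qquad\text{and}\qquad
TV(\mathbb P_n^*,\mathbb P_n^{(N)})\le\frac{n+3}N.
$$
*Its transition probabilities are at least $N^{-C}$, its means are bounded by $N^C$, and $N^{-C}\le\sigma\le1$.*

*Proof.* See Section A.1. ∎

**Theorem 3.** *Assume [A⋆power]. Let $p\ge0$ and $\beta<|d|/2$. For all small enough $\varepsilon$, every switching model $\mathbb P$ of order $p$ with $\mathbf D(\mathbb P)\le\varepsilon$ has at least $\varepsilon^{-\beta}$ states.*

*Proof.* See Appendix B. ∎

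Theorem 3, and Theorem 2 with $N$ of order $\varepsilon^{-2/\kappa}$, give the result announced in the introduction.

**Corollary 4 (Polynomially many states are necessary and sufficient).** *Under [A⋆power] and [A⋆smooth],*
$$
\frac{|d|}2\le\liminf_{\varepsilon\to0}\frac{\log K^*(\varepsilon)}{\log(1/\varepsilon)}\le\limsup_{\varepsilon\to0}\frac{\log K^*(\varepsilon)}{\log(1/\varepsilon)}<\infty.
$$

Passing the observations through a memoryless channel preserves the number of states and does not increase $KL$ or $TV$. The upper bound therefore also holds for long memory stochastic volatility models $e^{Y_t/2}Z_t$, with $(Z_t)_t$ independent noise, and for count or binary series driven by $Y$. Theorem 1 also has a continuous time version.

**Corollary 5 (Fractional Brownian motion).** *Let $B$ be a fractional Brownian motion with index $H\ne1/2$ and let $\delta\in(0,1/2]$. There exist $n\le\delta^{-C}$, a time inhomogeneous Markov chain $X_1^n$ with at most $\delta^{-C}$ states, a function $\mu$ and a coupling such that*
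$$
\mathbb E\sup_{0<t\le1}\big|B_t-\mu(X_{\lceil nt\rceil})\big|\le\delta.
$$

*Proof.* See Section A.2. ∎

### 3.2 Testing and order selection

Let $R_n(K)$ be the minimax risk for testing $\mathbb P^*$ against all HMMs with at most $K$ states. It is the infimum, over tests based on $Y_1^n$, of the error probability under $\mathbb P^*$ plus the largest error probability under such an HMM. The tests may depend on $f$.

**Theorem 6.** *Assume [A⋆power], [A⋆smooth] and [A⋆limit]. There exist $0<c<C$ such that $R_n(n^c)\to0$ and $R_n(n^C)\to1$.*

*Proof.* See Section C.1. ∎

Information criteria tend to select many states when an HMM is misspecified (Pohle et al., 2017). We can quantify this under long memory. As in Lehéricy (2021), we maximize a penalized likelihood over models whose transition probabilities have a lower bound that vanishes with $n$.

Let $S_{K,n}$ be the set of HMMs with $K$ states whose initial and transition probabilities are at least $n^{-2}$ and whose emission distributions are $\mathcal N(\mu_x,\sigma_x^2)$, with $|\mu_x|\le n$ and $n^{-1}\le\sigma_x\le n$. Writing $p_\theta$ for the density of the observations, let
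$$
\hat K_n\in\underset{K\le n}{\arg\max}\Big(\sup_{\theta\in S_{K,n}}\log p_\theta(Y_1^n)-\mathrm{pen}_n(K)\Big).
$$

**Corollary 7 (Selected number of states).** *Under the assumptions of Theorem 6, suppose that $0\le\mathrm{pen}_n(K)\le(K\log n)^a$ for some fixed $a>0$ and all large $n$, as is the case for AIC and BIC. Then $\mathbb P^*(\hat K_n\ge n^c)\to1$ for some $c>0$.*

*Proof.* See Section C.2. ∎

## 4 Perspectives

The main remaining question is whether $\log K^*(\varepsilon)/\log(1/\varepsilon)$ converges, and to what. We have not optimized the upper exponent, and we do not claim that $|d|/2$ is sharp.

The coupling of Theorem 1 is not adapted: $X_t$ carries information about future values of $Y$. This has no effect on distances between distributions, but the theorem does not by itself give an approximation scheme for optimal stopping or control.

Finally, the construction uses a single singularity of the spectral density. It would be interesting to treat seasonal long memory, multivariate series and linear processes with non-Gaussian innovations.

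## 5 Proof of the strong approximation (Theorem 1)

### 5.1 Overview of the proof

We first generate the partial sums of $Y$ from coarse scales to fine scales. Such syntheses are classical (Burt and Adelson, 1983; Meyer et al., 1999). The feature we need is that the innovation of every scale contains a fixed amount of white noise.

**Lemma 8.** *Let $b=2^{d+1/2}$. There exist a rapidly decreasing real sequence $r$ with $\hat r(0)=2b$ and $\hat r(\pi)=0$, a constant $\eta>0$, and smooth even periodic functions $h_j\ge\eta$, $j\ge0$, whose derivatives of each order $m\ge0$ are bounded uniformly in $j$, with the following property.*

*Let $(RU)_t=\sum_kr_{t-2k}U_k$ and $J\ge1$. Let $W^0,\dots,W^{J-1}$ be independent centered stationary Gaussian sequences with spectral densities $h_0,\dots,h_{J-1}$, and set*
$$
U^J=0,\qquad U^j=RU^{j+1}+W^j. \tag{1}
$$
*Then, with constants independent of $J$:*

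1. *$\mathrm{Var}\big((\Delta R^mW^i)_t\big)\le C2^{-2\kappa m}$ for $0\le m\le i$;*
2. *$\mathrm{Var}(U_t^0)\le C4^J$;*
3. *$\Delta U^0+Y'$ has distribution $\mathbb P^*$ for an independent centered stationary Gaussian sequence $Y'$ with variance at most $C2^{-2\kappa J}$.*

*Proof.* See Section 5.2.1. ∎

Next, we realize (1) by a network in which every transmission is noisy. The function $\hat r(\lambda)-b(1+e^{-i\lambda})$ vanishes at $0$ and $\pi$. It therefore equals $(1-e^{-2i\lambda})\hat v(\lambda)$ for a rapidly decreasing real sequence $v$, which gives
$$
(RU)_t=bU_{\lfloor t/2\rfloor}+\sum_kv_{t-2k}(\Delta U)_k. \tag{2}
$$
Let $\sigma_\ell=\sigma_0/(1+|\ell|)$ for $\ell\in\mathbb Z$, with $\sigma_0>0$ so small that
$$
h_\circ:=\sigma_0^2\big(b^2+2|\hat v|^2\big)+2\sum_\ell\sigma_\ell^2\le\eta/2.
$$
Define $g^j$ by $\hat g^j=(h_j-h_\circ)^{1/2}$. These real sequences decrease faster than any power, uniformly in $j$.

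A *wire* with input $x$ delivers $\lbrack\!\lbrack x\rbrack\!\rbrack=x+Z$, where $Z$ is a new standard Gaussian variable for each wire. Let $U^J=0$. For $j=J-1,\dots,0$, take independent variables $\xi_t^j\sim\mathcal N(0,1)$ and $V_{2k+1}^j\sim\mathcal N(0,2\sigma_0^2)$, and set
$$
V_{2k}^j=\sigma_0\lbrack\!\lbrack U_k^{j+1}/\sigma_0\rbrack\!\rbrack-\sigma_0\lbrack\!\lbrack U_{k-1}^{j+1}/\sigma_0\rbrack\!\rbrack,
$$
$$
U_t^j=b\sigma_0\lbrack\!\lbrack U_{\lfloor t/2\rfloor}^{j+1}/\sigma_0\rbrack\!\rbrack+\sum_{s\in\mathbb Z}\sigma_{t-s}\Big(\lbrack\!\lbrack v_{t-s}V_s^j/\sigma_{t-s}\rbrack\!\rbrack+\lbrack\!\lbrack g_{t-s}^j\xi_s^j/\sigma_{t-s}\rbrack\!\rbrack\Big).
$$
The series, summed symmetrically, converges almost surely.

Let $\mathcal G_j$ be the $\sigma$-field generated by the Gaussian variables introduced at level $j$. The sequence $V^j$ is a white noise of variance $2\sigma_0^2$, plus $(\Delta U^{j+1})_k$ at each position $2k$. By (2), $W^j:=U^j-RU^{j+1}$ is then $\mathcal G_j$-measurable, stationary and Gaussian, with spectral density $h_\circ+|\hat g^j|^2=h_j$. Hence the network satisfies (1).

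We regard $\xi_t^j$, $V_t^j$ and $U_t^j$ as *nodes* located at time $2^jt$. Wires leaving a node $U$ are *main wires*. The others are *side wires*, and their *lag* is $|t-s|$.

We now replace each wire by a discrete message. Exact simulation of this kind is the subject of exact common information (Kumar et al., 2014; Li and El Gamal, 2017). We use a decomposition by successive infima, as Kalikow (1990) does for conditional probabilities.

For $q\in(0,1]$ and $k\ge0$, let $\mathcal I_k$ be the partition of $\mathbb R$ into intervals $[u,u+q2^{-k})$ that has $-q/2$ among its endpoints. Let $I_\circ=[-q/2,q/2)$. For $I\in\mathcal I_k$, let $i(I)$ be the integer such that $I\subset I_\circ+q\,i(I)$. Define the weights
$$
w_q(I_\circ)=1,\qquad w_q(I)=q\,4^{-k}(1+|i(I)|)^{-2}\quad\text{for }I\in\mathcal I_k\setminus\{I_\circ\}.
$$
There are $2^k$ intervals for each pair $(k,i)$, so that
$$
\sum_Iw_q(I)\le1+5q. \tag{3}
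$$

**Lemma 9.** *For each $q\in(0,1]$ there exist a distribution $(p_k)_{k\ge0}$ and probability measures $\nu_I$ on $\mathbb R$ with the following property. Given $x\in\mathbb R$, draw $k$ from $(p_k)_k$, let $I$ be the interval of $\mathcal I_k$ containing $x$, and draw $y$ from $\nu_I$. Then $y\sim\mathcal N(x,1)$ and*
$$
\mathbb E\big[w_q(I)^{-1/4}\big]\le\exp\big(3q^{3/4}+16q^{-5/4}|x|\big).
$$

*Proof.* See Section 5.2.2. ∎

Apply this lemma to each wire $e$, with $q_e=1$ for main wires and $q_e=(1+\ell)^{-4}$ for side wires of lag $\ell$. Every node has its own independent randomness. The sender uses it to draw the message $I_e$, and the receiver uses it to draw the output from $\nu_{I_e}$.

The network runs in $2J$ rounds: for $j=J-1,\dots,0$, first the main wires entering level $j$, then the side wires of level $j$. Given the earlier rounds and the inputs $x_e$, the outputs of a round are independent with distributions $\mathcal N(x_e,1)$. The joint distribution of the nodes and wire noises is thus unchanged.

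A wire *crosses* $\tau\in\mathbb Z$ if one of its ends is located at a time $\le\tau$ and the other at a time $>\tau$. Let $M_\tau$ be the family of messages on the wires that cross $\tau$.

**Lemma 10.** *For every $\tau$, the families $(M_t,U_t^0)_{t\le\tau}$ and $(M_t,U_t^0)_{t>\tau}$ are independent given $M_\tau$.*

*Proof.* See Section 5.2.3. ∎

The next lemma is the central estimate. Counting a bounded cost per scale along a cut, and truncating by a fractional moment, both have analogues for quantum spin chains (Vidal, 2007; Verstraete and Cirac, 2006).

**Lemma 11.** *For every $\tau$ and $u\in(0,1)$ there exists a set $\mathcal M_\tau$ with at most $e^{CJ}u^{-8}$ elements such that $\mathbb P(M_\tau\notin\mathcal M_\tau)\le u$.*

*Proof.* See Section 5.2.4. ∎

Let us deduce Theorem 1. Fix $\delta\in(0,1/2]$ and let $J$ be the least integer with $2^{-\kappa J}\le\delta$, so that $e^J\le\delta^{-C}$. Take $Y=\Delta U^0+Y'$ as in Lemma 8 and let $\bar U_t=\delta\lfloor U_t^0/\delta\rfloor$. By Lemma 10, $(M_t,\bar U_{t-1},\bar U_t)_{t\ge1}$ is a Markov chain.

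Take the sets $\mathcal M_t$ of Lemma 11 with $u=\delta^4$. By Lemma 8 and Chebyshev's inequality, there exists $L\le\delta^{-C}$ with $\mathbb P(|\bar U_t|>L)\le\delta^4$. Send the chain to an absorbing state $\dagger$ at the first time $t$ such that $M_t\notin\mathcal M_t$ or $\max(|\bar U_{t-1}|,|\bar U_t|)>L$. The resulting process $X_1^n$ is a Markov chain with at most $n\delta^{-C}$ states, and $\mathbb P(X_n=\dagger)\le3n\delta^4$.

Let $\mu(\dagger)=0$ and $\mu(X_t)=\bar U_t-\bar U_{t-1}$ otherwise. When $X_t\ne\dagger$ we have $|Y_t-\mu(X_t)|\le\delta+|Y_t'|$. The Cauchy-Schwarz inequality on the event $\{X_t=\dagger\}$ then gives
$$
\mathbb E\sum_{t=1}^n(Y_t-\mu(X_t))^2\le Cn\delta^2+Cn(3n\delta^4)^{1/2}\le Cn^2\delta^2.
$$
Choosing $\delta=n^{-A'}$ with $A'$ large enough proves the theorem.

### 5.2 Proofs

#### 5.2.1 Proof of Lemma 8

Let $F(\lambda)=f(\lambda)/|1-e^{i\lambda}|^2$ and $a=2^{d+1}$. The function $F$ satisfies the bounds of [A⋆power] and [A⋆smooth] with $d+1$ in place of $d$. So do the functions $a^{-2j}F(2^{-j}\lambda)$ on $0<|\lambda|\le\pi$, with the same constants. Choose $\eta>0$ such that they are all at least $3\eta$. Since $a^2>2$,
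$$
\tilde F_j(\lambda):=a^{-2j}F(2^{-j}\lambda)-\eta\sum_{i=1}^ja^{-2i}\ge2\eta.
$$
Moreover, $a^2\tilde F_{j+1}(2\lambda)=\tilde F_j(\lambda)-\eta$ for $0<|\lambda|\le\pi/2$.

Let $\varphi$ and $\chi$ be smooth even functions with values in $[0,1]$. Take $\varphi=1$ on $[-\pi/8,\pi/8]$ and $\varphi=0$ outside $[-\pi/4,\pi/4]$. Take $\chi=1$ on $[-\pi/2,\pi/2]$ and $\chi=0$ outside $[-3\pi/4,3\pi/4]$. On $[-\pi,\pi]$, define
$$
F_0=F,\qquad F_j=\chi\tilde F_j+2\eta(1-\chi)\ \ (j\ge1),\qquad h_j=\eta+(1-\varphi^2)(F_j-\eta),
$$
and $\hat r=\sqrt2\,a\varphi$. As $1-\varphi^2$ vanishes near $0$, the periodic extensions of the $h_j$ have the stated properties.

Let $\mathcal Rg(\lambda)=a^2\varphi(\lambda)^2g(2\lambda)$. For $\lambda$ in the support of $\varphi$ we have $F_j(\lambda)=\tilde F_j(\lambda)$ and $F_{j+1}(2\lambda)=\tilde F_{j+1}(2\lambda)$. Hence $F_j=h_j+\mathcal RF_{j+1}$, and by iteration
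$$
F_j=\sum_{i=j}^{J-1}\mathcal R^{i-j}h_i+\mathcal R^{J-j}F_J. \tag{4}
$$
All terms are nonnegative, so each is at most $F_j\le C|\lambda|^{-2d-2}$. Also, $\mathcal R^mg$ vanishes for $2^{-m}\pi<|\lambda|\le\pi$.

For $|\omega|\le\pi$ we have $\hat r(\omega/2+\pi)=0$, and therefore
$$
\sum_kr_{t-2k}e^{ik\omega}=\tfrac12\hat r(\omega/2)e^{it\omega/2}.
$$
By the spectral representation, $R$ maps a stationary sequence with density $g$ to a stationary sequence with density $\frac12|\hat r(\lambda)|^2g(2\lambda)=\mathcal Rg(\lambda)$. Using (4) with $j=i-m$,
$$
\mathrm{Var}\big((\Delta R^mW^i)_t\big)\le C\int_0^{2^{-m}\pi}\lambda^{-2d}d\lambda\le C2^{-2\kappa m}.
$$
This is the first point. The second follows from $\langle\mathcal R^ih_i\rangle\le Ca^{2i}2^{-i}\le C4^i$. For the third, (4) shows that $\Delta U^0$ has density $f-|1-e^{i\lambda}|^2\mathcal R^JF_J$. The missing term is nonnegative, and its integral is bounded as above with $m=J$. ∎

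#### 5.2.2 Proof of Lemma 9

Let $\phi$ be the standard Gaussian density and $m_I(y)=\inf_{x\in I}\phi(y-x)$. If $c_I$ is the center of $I$, then $m_I(y)=\phi(|y-c_I|+|I|/2)$. Thus
$$
\int m_I=\mathbb P(|Z|>|I|/2)\ge1-|I|/2.
$$
For $I\in\mathcal I_0$ let $n_I=m_I$. For $I\in\mathcal I_k$ with $k\ge1$ let $n_I=m_I-m_{I'}\ge0$, where $I'\in\mathcal I_{k-1}$ contains $I$. The mass $p_k=\int n_I$ is positive and depends only on $k$ and $q$. We have $\sum_kp_k=1$ and $p_k\le q2^{-k}$ for $k\ge1$.

Let $\nu_I$ have density $n_I/p_k$. The density of $y$ is the sum of the $n_I$ over the intervals containing $x$. This sum telescopes to $\phi(\cdot-x)$.

For the moment bound, note that $\sum_{k\ge1}2^{k/2}p_k\le3q$. If $x\in I_\circ$, this gives $\mathbb E[w_q(I)^{-1/4}]\le1+3q^{3/4}$. Otherwise $|x|\ge q/2$, so $1+|i(I)|\le4|x|/q$ and
$$
\mathbb E[w_q(I)^{-1/4}]\le q^{-1/4}(1+3q)(4|x|/q)^{1/2}\le16q^{-5/4}|x|.
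$$
Both bounds imply the claim. ∎

#### 5.2.3 Proof of Lemma 10

This is the rectangle property of communication protocols (Kushilevitz and Nisan, 1997). Let $\Omega_-$ and $\Omega_+$ collect the randomness of the nodes located at times $\le\tau$ and $>\tau$. They are independent.

Reveal the messages crossing $\tau$ round by round. Within a round, reveal first those sent from the left, then those sent from the right. Each batch is a function of the previous batches and of only one of $\Omega_-$ and $\Omega_+$. Conditioning further on such a function preserves the conditional independence of $\Omega_-$ and $\Omega_+$. After $4J$ batches, we find that they are independent given $M_\tau$.

The values of the nodes on one side, and the messages on all wires with an end on that side, are functions of $M_\tau$ and of the randomness of that side. A wire crossing $t\le\tau$ has an end on the left, and a wire crossing $t>\tau$ has an end on the right. The lemma follows. ∎

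#### 5.2.4 Proof of Lemma 11

**The crossing wires.** At each level, $4\ell$ side wires of lag $\ell$ cross $\tau$. For $1\le j\le J$ let $k_j=\lfloor\tau/2^j\rfloor$. Among the main wires leaving level $j$, the wire $e_j$ from $U_{k_j}^j$ to $V_{2k_j+2}^{j-1}$ always crosses $\tau$. The only other one that may cross it goes from $U_{k_j}^j$ to $U_{2k_j+1}^{j-1}$. Below, sums and products over $e$ run over the crossing wires. We have
$$
\sum_eq_e\le\sum_eq_e^{3/4}\le CJ. \tag{5}
$$

**Weights.** The inputs of the main wires can be large, so we describe them relative to the level above. For a main wire leaving level $j<J$, let $z_e=\lfloor b\,i(I_{e_{j+1}})\rfloor$. For all other wires let $z_e=0$. The weight of a family of messages $m=(I_e)_e$ is
$$
w(m)=\prod_ew_{q_e}(I_e-z_e).
$$
It vanishes unless all but finitely many messages equal $I_\circ$.

Sum first over the side wires, then over the main wires leaving levels $1,2,\dots,J$ in this order. At each step $z_e$ is fixed, and translation by $z_e$ permutes the intervals. By (3) and (5),
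$$
\sum_mw(m)\le\prod_e(1+5q_e)\le e^{CJ}. \tag{6}
$$

**A negative moment.** Let
$$
\Lambda=\exp\sum_e\big(3q_e^{3/4}+16q_e^{-5/4}|x_e-z_e|\big).
$$
We first show that $\mathbb E\Lambda\le e^{CJ}$. Since $k_{j+1}=\lfloor k_j/2\rfloor$, a main wire leaving level $j<J$ satisfies
$$
|x_e-z_e|\le\big|U_{k_j}^j-bU_{\lfloor k_j/2\rfloor}^{j+1}\big|/\sigma_0+C.
$$
At level $J$ we have $x_e=z_e=0$. Using (5) and the rapid decay of $v$ and $g^j$ for the side wires, we obtain
$$
\log\Lambda\le CJ+\sum_{j<J}\sum_{\zeta\in\mathcal Z_j}c_\zeta|\zeta|,\qquad\sum_{\zeta\in\mathcal Z_j}c_\zeta\le C.
$$
Here the $c_\zeta\ge0$ are deterministic, and $\mathcal Z_j$ consists of the variables $\xi_t^j$, $V_t^j$ and $U_t^j-bU_{\lfloor t/2\rfloor}^{j+1}$ for $t\in\mathbb Z$.

By (1), $\Delta U^{j+1}=\sum_{i>j}\Delta R^{i-j-1}W^i$. Together with (2) and the first point of Lemma 8, this shows that each $\zeta\in\mathcal Z_j$ is a sum $\sum_{i=j}^{J-1}\zeta^{(i)}$ in which $\zeta^{(i)}$ is $\mathcal G_i$-measurable, centered and Gaussian, with standard deviation at most $C2^{-\kappa(i-j)}$. Therefore
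$$
\log\Lambda\le CJ+\sum_{i<J}\Theta_i,\qquad\Theta_i=\sum_{j\le i}\sum_{\zeta\in\mathcal Z_j}c_\zeta|\zeta^{(i)}|.
$$
The variables $\Theta_i$ are independent. Each is a combination of absolute values of standard Gaussian variables, with nonnegative coefficients of sum at most $C\sum_{j\le i}2^{-\kappa(i-j)}\le C$. Jensen's inequality gives $\mathbb Ee^{\Theta_i}\le\mathbb Ee^{C|Z|}$, and so $\mathbb E\Lambda\le e^{CJ}$.

The variables $x_e$ and $z_e$ are determined before $I_e$ is drawn, and $I_e-z_e$ is the message that the input $x_e-z_e$ would produce. Apply Lemma 9 conditionally to finitely many wires, from the last round to the first, and then use Fatou's lemma. This yields $\mathbb E[w(M_\tau)^{-1/4}\Lambda^{-1}]\le1$. By the Cauchy-Schwarz inequality,
$$
\mathbb E\big[w(M_\tau)^{-1/8}\big]\le(\mathbb E\Lambda)^{1/2}\le e^{CJ}. \tag{7}
$$

**Conclusion.** Let $\mathcal M_\tau=\{m:w(m)\ge(ue^{-CJ})^8\}$, with the constant of (7). Markov's inequality gives $\mathbb P(M_\tau\notin\mathcal M_\tau)\le u$, and (6) bounds the cardinality. ∎

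## Appendix A. Proofs for the stationary and continuous time approximations

### A.1 Proof of Theorem 2

**One block.** For a unit vector $x\in\mathbb R^N$ we have $\langle|\hat x|^2\rangle=1$ and $|\hat x|^2\le N$. At least half of the mass of $|\hat x|^2$ thus lies in $|\lambda|\ge\pi/(2N)$. Since $f\ge c|\lambda|$, the eigenvalues $\lambda_i$ of $T_N$ are at least $c_0/N$ for some $c_0\in(0,1]$.

Let $\sigma^2=c_0N^{-4}/2$, take $(Y,X,\mu)$ from Theorem 1 with $n=N$, and set $\tilde Y=(\mathrm{Id}-\sigma^2T_N^{-1})^{1/2}Y$. If $Z$ is an independent standard Gaussian vector, then $\tilde Y+\sigma Z\sim\mathbb P_N^*$. Moreover,
$$
\mathbb E\|Y-\tilde Y\|^2=\sum_i\big(\sqrt{\lambda_i}-\sqrt{\lambda_i-\sigma^2}\big)^2\le\sigma^4N^2/c_0.
$$
Let $G$ be the distribution of $(\mu(X_t)+\sigma Z_t)_{t\le N}$. By joint convexity of $KL$, for $A$ large enough,
$$
KL(\mathbb P_N^*\|G)\le\frac{\mathbb E\|\tilde Y-\mu(X)\|^2}{2\sigma^2}\le\frac{\sigma^2N^2}{c_0}+\frac{N^{-A}}{\sigma^2}\le N^{-2}. \tag{8}
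$$

**The model.** Let $\mathcal X$ be the state space of $X$. Run independent copies of $X$ one after the other and record the position within the current block. This defines a transition matrix $\mathbf Q$ on $[N]\times\mathcal X$, a set of size $K\le N^C$. At pairs $(t,x)$ of probability zero, the position still advances, the chain restarts if $t=N$, and the move in $\mathcal X$ is otherwise arbitrary. The distribution $\pi(t,x)=\mathbb P(X_t=x)/N$ is stationary.

Let $\tau=N^{-2}$ and $\mathbf Q'(\cdot,\cdot)=(1-\tau)\mathbf Q(\cdot,\cdot)+\tau/K$. We define $\mathbb P^{(N)}$ as the mean-switching model with transition matrix $\mathbf Q'$, means $\mu(x)$ and noise level $\sigma$. Its parameters satisfy the stated bounds.

**Total variation.** If $u$ is the uniform distribution, the stationary distribution of $\mathbf Q'$ is $\pi'=\sum_{k\ge0}\tau(1-\tau)^ku\mathbf Q^k$. As $u\mathbf Q^k=\pi$ for $k\ge N$, we get $TV(\pi,\pi')\le N\tau$.

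We may assume $n\le N$. The chains $(\pi,\mathbf Q)$ and $(\pi',\mathbf Q')$ can then be coupled up to time $n$ with failure probability at most $2/N$. For the first chain, the window $[n]$ lies in a single block with probability at least $1-n/N$. Given any such position, the distribution of the observations is within $1/N$ of $\mathbb P_n^*$, by (8) and Pinsker's inequality. These errors add up to $(n+3)/N$.

**Divergence.** Let $m=\lceil n/N\rceil$. Since $\pi'\ge\tau/K$ and $\mathbf Q'\ge(1-\tau)\mathbf Q$,
$$
\mathbb P_{mN}^{(N)}\ge\frac\tau K(1-\tau)^{mN}G^{\otimes m}.
$$
By stationarity of $\mathbb P^*$, it follows that
$$
KL(\mathbb P_n^*\|\mathbb P_n^{(N)})\le\log\frac K\tau+2mN\tau+mKL(\mathbb P_N^*\|G)+\frac12\big(m\log\det T_N-\log\det T_{mN}\big). \tag{9}
$$
By the Szegő-Kolmogorov formula (Brockwell and Davis, 1991), the one-step prediction variances decrease to $\exp\langle\log f\rangle$. Hence $\log\det T_{mN}\ge mN\langle\log f\rangle$.

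Let $f_N$ be the convolution of $f$ with the Fejér kernel $|D_N|^2/N$. In the orthonormal basis of Fourier vectors with frequencies $\theta+2\pi k/N$, the diagonal entries of $T_N$ are $f_N(\theta+2\pi k/N)$. Hadamard's inequality, averaged over $\theta$, gives $\log\det T_N\le N\langle\log f_N\rangle$. Since $\log x\le2|x-1|^{1/2}$,
$$
\langle\log(f_N/f)\rangle\le2\langle|f_N-f|\rangle^{1/2}\langle1/f\rangle^{1/2},
$$
and $\langle1/f\rangle$ is finite.

Use [A⋆power] for $|\lambda|\le2|h|$ and the bound on $f'$ elsewhere. This gives
$$
\langle|f(\cdot+h)-f|\rangle\le C(|h|^{1-2d}+|h|)\le C|h|^\kappa.
$$
Integrating against the Fejér kernel, we get $\langle|f_N-f|\rangle\le CN^{-\kappa}$. The last term of (9) is therefore at most $CmN^{1-\kappa/2}$. With (8) and $mN\le n+N$, this proves the theorem. ∎

### A.2 Proof of Corollary 5

Apply Theorem 1 with $A=1$ to $Y_k=n^H(B_{k/n}-B_{(k-1)/n})$, and draw $B$ conditionally on $Y$. Round $\mu$ to a multiple of $1/n$ and append the running sum $S_k$ of the rounded values to the state. The result is a Markov chain with at most $n^C$ states. By the Cauchy-Schwarz inequality,
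$$
\mathbb E\max_{k\le n}|B_{k/n}-n^{-H}S_k|\le2n^{-H}.
$$
The expected modulus of continuity of $B$ at distance $1/n$ is at most $Cn^{-H/2}$, by Kolmogorov's continuity criterion. Take $n$ of order $\delta^{-2/H}$. ∎

## Appendix B. Proof of the lower bound (Theorem 3)

We bound from below the information that the hidden state carries about the past and the future together. This is the quantity minimized in the common information of Wyner (1975).

Let $\alpha_k$ be the partial autocorrelation of $Y$ at lag $k$ and $\iota_k=-\frac12\log(1-\alpha_k^2)$. The prediction variance from $k$ observations is $\mathrm{Var}(Y_0)\prod_{i\le k}(1-\alpha_i^2)$. Its limit is positive, so $\sum_k\iota_k<\infty$.

### B.1 Two lemmas

**Lemma 12.** *Under [A⋆power], $\sum_{k\le n}|\alpha_k|\ge|d|\log n-C$.*

*Proof.* Let $s_n=\mathbf 1^\top T_n^{-1}\mathbf 1=\sup_x(\mathbf 1^\top x)^2/x^\top T_nx$. The choice $x=\mathbf 1$ and the Cauchy-Schwarz inequality give
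$$
cn^{1-2d}\le\frac{n^2}{\langle|D_n|^2f\rangle}\le s_n\le\langle|D_n|^2/f\rangle\le Cn^{1-2d}.
$$
By the Durbin-Levinson recursion (Brockwell and Davis, 1991), the coefficients of the prediction error of order $k$ sum to $\prod_{i\le k}(1-\alpha_i)$. Expanding $T_n^{-1}$ along the prediction errors yields
$$
s_n=\frac1{\mathrm{Var}(Y_0)}\sum_{k=0}^{n-1}\prod_{i\le k}\frac{1-\alpha_i}{1+\alpha_i}.
$$
If $d>0$, one of these products is at most $Cn^{-2d}$. If $d<0$, one of them is at least $cn^{2|d|}$. Conclude with $\big|\log\frac{1-\alpha_i}{1+\alpha_i}\big|\le2|\alpha_i|+2\iota_i$. ∎

The next lemma is a weak form of a formula of Sula and Gastpar (2022), with a short direct proof.

**Lemma 13.** *Let $(G,G')$ be a Gaussian pair with standard marginals and correlation $\alpha\in(-1,1)$. Let $W$ be any random variable and $\gamma=I(G;G'\mid W)$. Then*
$$
I(W;G,G')\ge|\alpha|+\tfrac12\log(1-\alpha^2)-\sqrt{12\gamma}.
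$$

*Proof.* The chain rule gives $I(W;G,G')\ge I(W;G)+I(W;G')-I(G;G')$, where $I(G;G')=-\frac12\log(1-\alpha^2)$. A distribution with mean $m$ has divergence at least $m^2/2$ from $\mathcal N(0,1)$. Hence
$$
I(W;G)+I(W;G')\ge\big|\mathbb E\big[\mathbb E(G\mid W)\,\mathbb E(G'\mid W)\big]\big|.
$$
The last expectation is the mean of $GG'$ under the distribution in which $G$ and $G'$ are drawn independently given $W$. Let $p'$ be the density of this distribution and $p$ that of the true one, with respect to a common measure. Then $\int(\sqrt p-\sqrt{p'})^2\le KL(p\|p')=\gamma$. Under both distributions $\mathbb E(GG')^2\le3$. Writing $p-p'=(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})$, the Cauchy-Schwarz inequality shows that the two means of $GG'$ differ by at most $\sqrt{12\gamma}$. ∎

### B.2 Proof of the theorem

**Reduction to one cut.** Let $\mathbb P$ have $K$ states and order $p$, with $\mathbf D(\mathbb P)\le\varepsilon$. Take $\varepsilon$ so small that $n=\lfloor1/\varepsilon\rfloor>p$.

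Draw $Y_1^{mn}$ from $\mathbb P^*$, then draw the hidden states from their conditional distribution under $\mathbb P$. The divergence of this joint distribution from that of the model equals $KL(\mathbb P_{mn}^*\|\mathbb P_{mn})$. Apply the chain rule to the $m$ blocks of length $n$. Under the model, block $l+1$ depends on the past only through $(X_{ln},Y_{ln-p+1}^{ln})$, so
$$
KL(\mathbb P_{mn}^*\|\mathbb P_{mn})\ge\sum_{l=1}^{m-1}I\big(Y_{ln+1}^{ln+n};Y_1^{ln}\mid X_{ln},Y_{ln-p+1}^{ln}\big).
$$
For $m$ large, one of these terms is at most $2$. By stationarity of $\mathbb P^*$, there is a variable $X\in[K]$, defined jointly with $Y_{1-n}^n$, such that $I(Y_1^n;Y_{1-n}^{-p}\mid X,Y_{1-p}^0)\le2$. By the chain rule again,
$$
\sum_{i=1}^n\sum_{j=p+1}^n\gamma_{ij}\le2,\qquad\text{where }\gamma_{ij}=I(Y_i;Y_{1-j}\mid X,Y_{2-j}^{i-1}). \tag{10}
$$

The function $\Phi(i,j)=I(X;Y_{1-j}^i)$ is nondecreasing in both arguments and takes values in $[0,\log K]$. Let $G,G'$ be the standardized residuals of $Y_i$ and $Y_{1-j}$ given $Y_{2-j}^{i-1}$. They are independent of $Y_{2-j}^{i-1}$ and have correlation $\alpha_k$, where $k=i+j-1$ is the *lag* of the pair $(i,j)$. Lemma 13 with $W=(X,Y_{2-j}^{i-1})$ gives
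$$
\Phi(i,j)-\Phi(i-1,j-1)=I(W;G,G')\ge|\alpha_k|-\iota_k-\sqrt{12\gamma_{ij}}. \tag{11}
$$

**Summation along a random path.** Fix an integer $L\ge3$, and $m_0\ge1$ such that $2^{m_0L}\ge p$. Draw $o$ uniformly in $\{0,\dots,L-1\}$ and let $N_m=2^{o+mL}$. For each $m\ge m_0$, draw $u_m$ uniformly in $\{0,\dots,N_m-1\}$. Select the pairs $(i,j)$ with $i-j=u_m$ whose lag satisfies $4N_m\le k<N_{m+1}$ and $k\le n$.

The pairs selected at stage $m$ satisfy $N_m<j\le i\le N_{m+1}$. All selected pairs thus have $j>p$ and form a sequence that increases strictly in both coordinates. The left-hand sides of (11) over these pairs add up to at most $\log K$.

A lag $k$ with $2^{(m_0+1)L}\le k\le n$ belongs to one of the ranges $[4N_m,N_{m+1})$ with probability $1-2/L$. It is then used if and only if $u_m\equiv k+1$ modulo $2$, which has probability $1/2$. A given pair of lag $k$ is selected with probability at most $2^L/k$, and there are $k$ pairs of lag $k$. Take expectations and use the Cauchy-Schwarz inequality with (10):
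$$
\log K\ge\Big(\frac12-\frac1L\Big)\sum_{k\le n}|\alpha_k|-C-2^L\Big(24\sum_{k\le n}\frac1k\Big)^{1/2}.
$$
By Lemma 12, $\log K\ge(\frac12-\frac1L)|d|\log n-C\sqrt{\log n}$, where $C$ does not depend on the model. It remains to choose $L$ with $(\frac12-\frac1L)|d|>\beta$. ∎

## Appendix C. Proofs for testing and order selection

### C.1 Proof of Theorem 6

Theorem 2 with $N=n^2$ gives $R_n(n^C)\to1$. The other half of the theorem follows from the next lemma with $K=\lceil n^c\rceil$ and $c$ small.

**Lemma 14.** *Under the assumptions of Theorem 6, there exists $C_0$ with the following property. For all $K\ge2$ and $n\ge K^{C_0}$ there is an event $E$, depending on $Y_1^n$, such that*
$$
\mathbb P^*(E^c)\le K^{C_0}n^{-\kappa}\qquad\text{and}\qquad\mathbb P(E)\le\exp(-nK^{-C_0})
$$
*for every HMM $\mathbb P$ with at most $K$ states.*

*Proof.* We build a contingency table of past against future that has large rank under $\mathbb P^*$ and small rank under any such HMM.

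Let $k$ be the least integer with $2^k>K^2$, let $L$ be a large integer and let $m=L^k$. For $j\in[k]$, let $A_j$ be the sum of the last $L^j$ coordinates of $Y_1^m$ and $B_j$ the sum of the first $L^j$ coordinates of $Y_{m+1}^{2m}$. Normalize both to have variance $1$ under $\mathbb P^*$.

By [A⋆limit] and dominated convergence, $\mathrm{Var}(Y_1+\dots+Y_t)\sim ct^{1+2d}$. Hence $\mathrm{Corr}(A_j,B_j)\to\rho:=2^{2d}-1$ as $L\to\infty$, uniformly in $j$, and $0<|\rho|<1$. The correlation between two of these sums with lengths $t<t'$ is at most, in absolute value,
$$
C(tt')^{-1/2-d}\langle|D_t||D_{t'}|f\rangle\le C(t/t')^\kappa.
$$
So the covariance matrix of $(A,B)$ approaches $\begin{pmatrix}\mathrm{Id}&\rho\,\mathrm{Id}\\\rho\,\mathrm{Id}&\mathrm{Id}\end{pmatrix}$ in operator norm, uniformly in $k$. Fix $L$ so large that its eigenvalues are at least $(1-|\rho|)/2$ and all canonical correlations $\rho_j$ between $A$ and $B$ are at least $|\rho|/2$.

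Let $S,S'\in\{\pm1\}^k$ be the signs of the canonical variables of $A$ and $B$, and let $\Pi$ be the $2^k\times2^k$ matrix of their joint distribution. The canonical pairs are independent. Thus $\Pi$ is a tensor product of $2\times2$ matrices with singular values $1/2$ and $\arcsin(\rho_j)/\pi$. Its least singular value is at least $s:=(|\rho|/2\pi)^k$. Both $m$ and $1/s$ are at most $K^C$.

Cut the sample into $\nu=\lfloor n/2m\rfloor$ blocks of length $2m$ and compute $(S,S')$ in each block. Let $\hat\Pi$ be their empirical distribution and $E=\{\|\hat\Pi-\Pi\|\le s/2\}$, where $\|\cdot\|$ is the Frobenius norm.

*Under an HMM.* Condition on $X_0,X_m,X_{2m},\dots$ The half-blocks are then independent, and the distribution of each one is determined by its two end states. The conditional mean $\bar\Pi$ of $\hat\Pi$ therefore has rank at most $K^2<2^k$, which forces $\|\bar\Pi-\Pi\|\ge s$.

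The variable $\|\hat\Pi-\bar\Pi\|$ has conditional mean at most $\nu^{-1/2}$, and changing one block changes it by at most $\sqrt2/\nu$. If $\nu\ge16/s^2$, the bounded differences inequality (McDiarmid, 1989) gives
$$
\mathbb P(E)\le\mathbb P(\|\hat\Pi-\bar\Pi\|\ge s/2)\le\exp(-\nu s^2/16).
$$

*Under $\mathbb P^*$.* Cut $f$ smoothly at frequency $1/t$ and integrate the outer part by parts twice. This gives $|\mathrm{Cov}(Y_0,Y_t)|\le Ct^{2d-1}$. For blocks whose indices differ by $\ell\ge2$, the normalized sums of indices $j$ and $j'$ then have covariance at most
$$
C(L^{j+j'}/m^2)^{1/2-d}\ell^{2d-1}
$$
in absolute value. Summing over $j$ and $j'$, the largest canonical correlation between the vectors $(A,B)$ of the two blocks is at most $C\ell^{-\kappa}$.

For jointly Gaussian vectors, this number also bounds the correlation between any two square integrable functions of them (Kolmogorov and Rozanov, 1960). Applying this to the indicators of the cells gives $\mathbb E^*\|\hat\Pi-\Pi\|^2\le C\nu^{-\kappa}$. Hence $\mathbb P^*(E^c)\le C\nu^{-\kappa}s^{-2}$, and both claims hold for $C_0$ large enough. ∎

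### C.2 Proof of Corollary 7

Let $p^*$ be the density of $\mathbb P_n^*$ and $l(\theta)=\log(p_\theta/p^*)(Y_1^n)$.

Take $N=\lfloor n^{c_1}\rfloor$ in Theorem 2. If $c_1$ is small enough and $n$ is large, $\mathbb P^{(N)}$ corresponds to a parameter $\theta_1\in S_{K_1,n}$ with $K_1\le n$ and $\mathrm{pen}_n(K_1)\le\sqrt n$. The negative part of $l(\theta_1)$ has mean at most $KL(\mathbb P_n^*\|\mathbb P_n^{(N)})+1$. By Markov's inequality, there exists $c_2\in(0,\kappa)$ such that, with probability tending to one,
$$
l(\theta_1)-\mathrm{pen}_n(K_1)\ge-n^{1-c_2}. \tag{12}
$$

Now let $K_0=\lfloor n^c\rfloor$, where $c\le1/8$ and $cC_0\le c_2/2$. Let $E$ be the event of Lemma 14 for $K_0$, so that $\mathbb P^*(E)\to1$, and let $x=n^{1-c_2/2}$. For every HMM $\theta$ with at most $K_0$ states, a change of measure gives
$$
\mathbb P^*\big(E\cap\{l(\theta)\ge-x/2\}\big)\le e^{x/2}\mathbb P_\theta(E)\le e^{-x/2}. \tag{13}
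$$

The event $\{\max_{t\le n}|Y_t|\le n\}$ has probability tending to one. On this event, the log-density of the hidden states and observations is $n^C$-Lipschitz on $S_{K,n}$ for the supremum norm on the parameters, uniformly over hidden paths. The same is then true of $l$. Each $S_{K,n}$ with $K\le K_0$ thus contains a deterministic set of at most $\exp(CK_0^2\log n)$ points on which the maximum of $l$ is within $1$ of its supremum.

Since $K_0^2\log n=o(x)$, a union bound in (13) shows that, with probability tending to one,
$$
\max_{K\le K_0}\ \sup_{\theta\in S_{K,n}}l(\theta)\le1-\frac x2<-n^{1-c_2}.
$$
The penalties are nonnegative, so comparison with (12) gives $\hat K_n>K_0$. ∎
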